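\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\radE}{\mathrm{radEnd}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bA}{\mathbb{A}}

\title[Normal forms and Euclidean quivers]{Normal forms of generic radical endomorphisms, generic equivalence and Euclidean quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite dimensional complex algebra with connected quiver $Q$, and let $P$ be a projective $A$-module. If $Q$ is Euclidean, we show that generic $\Aut_AP$-orbits in $\radE_AP$ have a polynomial normal form, and that $\radE_AP$ is generically equivalent to a representation space of $Q$. The number of generic parameters is identically zero, grows linearly or grows quadratically according as $Q$ is Dynkin, Euclidean or wild. Jensen and Su asked whether a generic equivalence preserving the underlying graph exists for every quiver without oriented cycles. Using jets of representations, we show that the answer is no.
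\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be the field of complex numbers and let $A=kQ/I$ be a finite dimensional algebra, where $Q$ is a connected quiver and $I$ is an admissible ideal. Loops and oriented cycles are allowed. For $d\in\mathbb N^{Q_0}$ put
$$P(d)=\bigoplus_{i\in Q_0}(Ae_i)^{d_i},\qquad V_A(d)=\radE_AP(d).$$
The group $\Aut_AP(d)$ acts on $V_A(d)$ by conjugation. We write $\mu_A(d)$ for the least codimension of an orbit, which is the number of parameters on which a generic orbit depends.

For the path algebra of a linearly oriented quiver of type $\bA$, the equality $\mu_A(d)=0$ is Richardson's dense orbit theorem for general linear groups \cite{Ri}, see also \cite{BHRR}. Jensen, Su and Yu \cite{JSY} extended it to all orientations. Jensen and Su \cite{JS} then proved that $\mu_{kQ}$ vanishes identically precisely when $Q$ is Dynkin.

Their method is to compare $V_{kQ}(d)$, through a relation called generic equivalence, with a space $\Rep(Q',c)$ of representations of a quiver $Q'$ having the same underlying graph as $Q$. They construct such equivalences case by case, for certain quivers obtained by attaching one vertex to a quiver of type $\bA$. They leave open whether such equivalences exist for all quivers without oriented cycles \cite[Section 1.2]{JS}.

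Our first result describes what replaces the dense orbit when $Q$ is Euclidean. It holds for all orientations and all relations. Let $\delta$ denote the minimal positive imaginary root of a Euclidean quiver. A connected quiver is called wild if it is neither Dynkin nor Euclidean.

\begin{theorem}\label{main1}
The quiver $Q$ is Dynkin or Euclidean if and only if
$$\mu_A(md)=m\,\mu_A(d)\quad\text{for all $d$ and all $m\geq1$.}$$
If $Q$ is Euclidean and $r=\mu_A(d)$, then the following hold.
\begin{itemize}
\item[(1)] There is a polynomial map $s:\bA^r\to V_A(d)$ such that a general element of $V_A(d)$ is conjugate to $s(w)$ for exactly one $w$. In particular, the field of rational invariants is purely transcendental over $k$.
\item[(2)] $V_A(d)$ is generically equivalent to $\Rep(Q,r\delta)$.
\end{itemize}
If $Q$ is wild, then there is a $d$ with $\mu_A(md)>m^2$ for all $m\ge 1$.
\end{theorem}

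Together with the theorem of Jensen and Su, this distinguishes Dynkin, Euclidean and wild quivers by generic conjugacy in the radical. It is a statement about generic orbits only. The classification of all orbits is wild already for long linear quivers \cite{DR}.

Our second result answers the question of Jensen and Su.

\begin{theorem}\label{main2}
\begin{itemize}
\item[]
\item[(1)] Let $Q$ be the quiver $1\to2\Rrightarrow3\to4$, with three arrows from $2$ to $3$, and let $d=(1,1,1,1)$. Then $V_{kQ}(d)$ is not generically equivalent to $\Rep(Q',c)$ for any quiver $Q'$ with the same underlying graph as $Q$ and any $c$.
\item[(2)] Let $\Gamma$ be a wild quiver in which every vertex is a sink or a source. By attaching linear arms to $\Gamma$ one obtains a quiver $Q$ and a vector $d$ with the following property. There are no $Q'$ with the same underlying graph as $Q$ and no $c$ such that $V_{kQ}(md)$ is generically equivalent to $\Rep(Q',mc)$ for all $m\geq1$.
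\end{itemize}
\end{theorem}

Part (2) shows that even for trees the equivalences cannot in general be chosen compatibly with multiples. We do not determine exactly which wild quivers admit them.

The proof of Theorem \ref{main1} does not use the list of Euclidean graphs, apart from a separate treatment of oriented cycles. The Tits form enters through one inequality, Lemma \ref{count}, for the quotients of a generic module over a double quiver.

The sections are arranged as follows. Section 1 relates normal forms to generic equivalence. In Section 2 we prove the inequality and deduce a vanishing theorem for extensions. In Section 3 we show that this vanishing forces the existence of normal forms, for arbitrary bimodule problems. In Section 4 we exhibit jet spaces as generic sections of spaces of radical endomorphisms. The two theorems are proved in Section 5.

\section{Generic sections and normal forms}

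\subsection{Generic equivalence}

A $G$-space is an affine space $V$ with a regular action of a connected algebraic group $G$. Let $\mu(V)$ be the least codimension of an orbit. A property holds for a general point if it holds on a non-empty open set.

\begin{definition}[\cite{JS}]
An $H$-space $W$ is a generic section of a $G$-space $V$ if there is an injective morphism $\phi:W\to V$ such that $\phi(W)$ is an affine subspace, $G\cdot\phi(W)$ is dense in $V$, and $\phi(H\cdot w)=(G\cdot\phi(w))\cap\phi(W)$ for general $w\in W$. Generic equivalence is the equivalence relation generated by generic sections.
\end{definition}

By Rosenlicht's theorem \cite{Ro}, some non-empty $G$-stable open set $V^0\subseteq V$ has a geometric quotient $\rho:V^0\to Y$. We have $k(Y)=k(V)^G$ and $\dim Y=\mu(V)$.

\begin{lemma}\label{invariant}
Generically equivalent spaces have the same value of $\mu$.
\end{lemma}

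\begin{proof}
Let $\phi:W\to V$ be a generic section. Then $\rho\phi$ is defined on a non-empty open subset of $W$ and is dominant. Its fibre through a general point $w$ is $H\cdot w$. Hence $\dim Y=\mu(W)$.
\end{proof}

\subsection{Normal forms}

\begin{definition}
A normal form for a $G$-space $V$ is a morphism $s:\bA^r\to V$ such that $G\cdot s(\bA^r)$ is dense, and distinct points of some non-empty open set $U\subseteq\bA^r$ are mapped to distinct orbits.
\end{definition}

In this situation $\rho s$ is dominant and generically injective, hence birational. So $r=\mu(V)$ and $k(V)^G$ is purely transcendental.

Moreover, a general orbit contains $s(w)$ for exactly one $w\in\bA^r$. Indeed, consider the pairs $(w,w')\in U\times(\bA^r\setminus U)$ with $s(w')\in G\cdot s(w)$. They form a constructible set which projects injectively to the second factor. It therefore has dimension less than $r$, and its image in $U$ is not dense.

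\begin{lemma}\label{graph}
If $V$ has a normal form $s:\bA^r\to V$, then $V$ is generically equivalent to $\bA^r$ with the action of the trivial group.
\end{lemma}

\begin{proof}
Choose an origin in $V$, and let $G\times k^r$ act on $V\times\bA^r$ by
$$(g,u)\cdot(v,w)=\big(g\cdot(v+s(w))-s(w+u),\;w+u\big).$$
This is the product action, transported by an automorphism of $V\times\bA^r$. Two points $(v,w)$ and $(v',w')$ lie in the same orbit if and only if $v+s(w)$ and $v'+s(w')$ lie in the same $G$-orbit. It follows that the maps $v\mapsto(v-s(0),0)$ and $w\mapsto(0,w)$ make $V$ and $\bA^r$ generic sections of $V\times\bA^r$.
\end{proof}

\subsection{Representation spaces}\label{repspaces}

For a vector $b\in\mathbb Z^{Q_0}$ put
$$b_j^+=\sum_{\alpha:i\to j}b_i,\qquad q(b)=\sum_jb_j(b_j-b_j^+).$$
Thus $q$ is the Tits form. Let $(b,c)=q(b+c)-q(b)-q(c)$. If $Q$ is Dynkin or Euclidean, then $q$ is positive semidefinite. If $Q$ is wild, then $q(d)<0$ for some $d\in\mathbb N^{Q_0}$.

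We use the following facts on the $\Gl(c)$-space $\Rep(Q,c)$, due to Kac \cite{K} and Schofield \cite[Section 3]{S}. A brick is a module whose endomorphism ring is $k$, and a Schur root is the dimension vector of a brick of $Q$.

\begin{itemize}
\item[(R1)] A general representation of dimension $c$ is a direct sum of bricks with no extensions between distinct summands. Their dimension vectors $\beta_1,\dots,\beta_n$ form the canonical decomposition of $c$, and
$$\mu(\Rep(Q,c))=\sum_a(1-q(\beta_a)).$$
For Euclidean $Q$ we have $\mu(\Rep(Q,r\delta))=r$.
\item[(R2)] In the canonical decomposition of $mc$, each $\beta_a$ with $q(\beta_a)\geq0$ is replaced by $m$ copies of itself, and each $\beta_a$ with $q(\beta_a)<0$ is replaced by the Schur root $m\beta_a$.
\item[(R3)] The Weyl group preserves the set of positive imaginary roots. Each such root is conjugate to a root $\beta$ in the fundamental region, so that $(\beta,\alpha_i)\leq0$ for all coordinate vectors $\alpha_i$.
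\end{itemize}

Distinct summands in (R1) satisfy $(\beta_a,\beta_b)\geq0$, and positive imaginary roots satisfy the opposite inequality by (R3). Therefore
\begin{itemize}
\item[(R4)] the imaginary summands of a canonical decomposition are pairwise orthogonal.
\end{itemize}

Finally, for any $A$ with quiver $Q$, the quotient $V_A(d)/V_A(d)^2$ is $\Rep(Q^{op},d)$, and $\Aut_AP(d)$ acts on it through $\Gl(d)$. Hence
\begin{equation}\label{lower}
\mu_A(d)\geq\mu(\Rep(Q^{op},d))\geq1-q(d)\qquad(d\neq0).
\end{equation}

\section{Double quivers and quotients of generic modules}

For $f\in V_A(d)$ and $f'\in V_A(d')$, let $E(f,f')$ be the cokernel of
$$\Hom_A(P(d),P(d'))\to\Hom_A(P(d),\rad\,P(d')),\qquad\varphi\mapsto\varphi f-f'\varphi .$$
Let $e_A(d,d')$ be the minimum of $\dim E(f,f')$ over all pairs $(f,f')$. The aim of this section is the following result.

\begin{proposition}\label{vanishing}
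Suppose that $Q$ is Dynkin or Euclidean. For each $d$ there is an $n\geq1$ with $e_A(nd,nd)=0$.
\end{proposition}

Homomorphisms and radical homomorphisms between projective $A$-modules lift to the completed path algebra. So the spaces $E(f,f')$ for $A$ are quotients of those for the completed path algebra, and it suffices to treat the latter. Until Section \ref{cycles} we assume that $Q$ has no oriented cycles and that $A=kQ$.

\subsection{The algebra $D$}

We use the finite dimensional algebra $D$ of Hille and Vossieck \cite{HV}, as presented in \cite[Section 2]{JS}. It is a quotient of the path algebra of the double of $Q$. It contains $A$ and is projective as a left $A$-module. A $D$-module $B$ consists of vector spaces $B_j$ and linear maps
$$\iota_j:B_j^+\to B_j,\qquad\pi_j:B_j\to B_j^+,\qquad\text{where }B_j^+=\bigoplus_{\alpha:i\to j}B_i,$$
such that, with $t_i=\iota_i\pi_i$,
$$\pi_j\iota_j=\bigoplus_{\alpha:i\to j}t_i .$$
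The maps $\iota_j$ give the underlying $A$-module. The relations show that $t=(t_j)$ is an endomorphism of the $D$-module $B$. It is nilpotent, by induction along the arrows, since $t_j=0$ at a source and $t_j^{N+1}=\iota_j(\bigoplus t_i^N)\pi_j$. Consequently $t=0$ on every brick.

Let $f\in V_A(d)$. For $P=P(d)$ the map $\iota_j$ is injective with image $(\rad\,P)_j$. So $\pi_j=\iota_j^{-1}f_j$ makes $P$ a $D$-module $X_f$, on which $t=f$. Every $D$-module which is projective over $A$ arises in this way, and $\Hom_D(X_f,X_{f'})$ consists of the $A$-linear maps $\varphi$ with $\varphi f=f'\varphi$.

By \cite[Section 3]{JS} there is a projective resolution
\begin{equation}\label{resolution}
0\to\bigoplus_{\alpha:i\to j}(De_i)^{d_j}\to\bigoplus_j(De_j)^{d_j}\to X_f\to0 .
\end{equation}
For a $D$-module $B$ of dimension vector $b$, the difference $\dim\Hom_D(X_f,B)-\dim\Ext^1_D(X_f,B)$ is therefore
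$$\theta_d(B)=\sum_jd_j(b_j-b_j^+).$$
Taking $B=X_{f'}$ we obtain
\begin{equation}\label{Eext}
\dim\Ext^1_D(X_f,X_{f'})=\dim E(f,f').
\end{equation}

\subsection{An inequality for quotients}

The next lemma holds for every $Q$ without oriented cycles. Its proof is a count of parameters of the kind used for general representations in \cite{K,S}.

\begin{lemma}\label{count}
Let $f\in V_A(d)$ be general. If $B$ is a quotient of $X_f$ on which $t=0$, and $b$ is its dimension vector, then
$$\theta_d(B)\geq q(b).$$
\end{lemma}

\begin{proof}
There are finitely many possibilities for $b$, so we fix one. The $D$-module structures with $t=0$ on the spaces $k^{b_j}$ are given by independent pairs $(\iota_j,\pi_j)$ with $\iota_j\pi_j=0$ and $\pi_j\iota_j=0$. If $\iota_j$ has rank $\rho$, then $\pi_j$ is an arbitrary map from the cokernel of $\iota_j$ to its kernel. These pairs thus form a variety of dimension
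$$\rho(b_j+b_j^+-\rho)+(b_j-\rho)(b_j^+-\rho)=b_jb_j^+ ,$$
whatever the value of $\rho$. So the modules $B$ form a variety of dimension $\sum_j b_jb_j^+$.

Let $Z$ be the variety of triples $(B,\psi,f)$, where $B$ is such a module, $f\in V_A(d)$, and $\psi:X_f\to B$ is a surjective homomorphism. Given $B$, the $A$-linear map $\psi:P(d)\to B$ depends on $\sum_j d_jb_j$ parameters.

To give $f$ is the same as to give, for every $j$, the images under $\pi_j$ of the $d_j$ generators of $P(d)$ at $j$. These are arbitrary vectors of $P(d)_j^+$. Since $\psi$ must commute with $\pi_j$, their images in $B_j^+$ are prescribed by $(B,\psi)$. As $\psi$ is surjective, this imposes $\sum_j d_jb_j^+$ independent affine conditions on $f$. Hence
$$\dim Z\leq\sum_jb_jb_j^++\sum_jd_j(b_j-b_j^+)+\dim V_A(d).$$
The group $\Gl(b)$ acts freely on $Z$, because $\psi$ is surjective, and it preserves the fibres of $Z\to V_A(d)$. If this map is dominant, then $\dim Z\geq\dim V_A(d)+\sum_jb_j^2$. Comparing the two bounds gives the inequality.
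\end{proof}

\begin{lemma}\label{nonneg}
If $q$ is positive semidefinite and $f\in V_A(d)$ is general, then $\theta_d(B)\geq0$ for every quotient $B$ of $X_f$.
\end{lemma}

\begin{proof}
Otherwise choose a quotient $B$ of least dimension with $\theta_d(B)<0$. Then $\theta_d$ is non-negative on the proper quotients of $B$, and so it is negative on all non-zero submodules of $B$. The image of a non-zero, non-invertible endomorphism would belong to both classes. Hence $B$ is a brick and $t=0$ on $B$. Lemma \ref{count} gives $\theta_d(B)\geq0$, a contradiction.
\end{proof}

We combine this with the following result of Fei, which was also obtained by Asai and Iyama \cite{AI}. Let $\Lambda$ be a finite dimensional basic algebra. A class $\theta=[R_0]-[R_1]$ in the Grothendieck group of projective $\Lambda$-modules is evaluated on modules by $\theta(B)=\dim\Hom(R_0,B)-\dim\Hom(R_1,B)$.

\begin{theorem}[{\cite[Theorem 3.6]{F}}]\label{fei}
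Let $X$ be a $\Lambda$-module with $\theta(B)\geq0$ for all quotients $B$ of $X$. Then there are an $n\geq1$ and a map $\sigma:R_1\to R_0$ of projective modules such that $[R_0]-[R_1]=n\theta$ and $\Hom(\sigma,X)$ is surjective.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{vanishing} when $Q$ has no oriented cycles]
Take a general $f\in V_A(d)$. By Lemma \ref{nonneg}, Theorem \ref{fei} applies to $X_f$ and the class of the resolution \eqref{resolution}. Let $n$ and $\sigma$ be as given there.

The map $\sigma$ has the same class as the resolution \eqref{resolution} for an element of $V_A(nd)$. After adding identity maps of projective modules to both, we may assume that they lie in the same vector space $\Hom_D(R_1,R_0)$. In this space, the maps $\tau$ for which $\Hom_D(\tau,X_f)$ is surjective form a non-empty open set. So do the maps $\tau$ which are split monomorphisms of $A$-modules.

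Choose $\tau$ in both sets. Its cokernel is projective over $A$ and has the dimension vector of $P(nd)$. So it is isomorphic to $X_g$ for some $g\in V_A(nd)$, and $\Ext_D^1(X_g,X_f)=0$. By \eqref{Eext} we have $E(g,f^{\oplus n})=0$.
\end{proof}

\subsection{Oriented cycles}\label{cycles}

\begin{proof}[Proof of Proposition \ref{vanishing} when $Q$ is an oriented cycle]
We work over the completed path algebra $\hat A$. The sum $z$ of the cycles of length $|Q_0|$ is central, and $\hat A$ is a free $k[[z]]$-module of finite rank.

For a non-empty subset $S\subseteq Q_0$ put $P_S=\bigoplus_{i\in S}\hat Ae_i$. Let $u_S\in\End(P_S)$ be right multiplication by the sum of the paths which lead from a vertex of $S$ to the next vertex of $S$ along the cycle. Then $u_S^{|S|}=z$, and $u_S$ generates the radical of $\End(P_S)$ both as a left and as a right ideal.

Let $\emptyset\ne T\subseteq S$, and put $f=\lambda u_S$ and $f'=\nu u_T$ for general scalars $\lambda,\nu$. Every radical map $P_S\to P_T$ is uniquely of the form $\varphi f$. So the equation $\Theta(\varphi)f=f'\varphi$ defines an operator $\Theta$ on $\Hom(P_S,P_T)$. For $N=|S||T|$ we have
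$$\Theta^N=(\nu/\lambda)^Nz^{|S|-|T|}.$$
Hence $1-\Theta^N$ is invertible, and so is $1-\Theta$. This says that $E(f,f')=0$. The same argument on the other side gives $E(f',f)=0$.

The non-empty sets $S_h=\{i:d_i\geq h\}$, $h\ge1$, are nested, and the direct sum of the modules $P_{S_h}$ has multiplicity vector $d$. Therefore $E\big(\bigoplus_h\lambda_hu_{S_h},\bigoplus_h\nu_hu_{S_h}\big)=0$ for general scalars, and we may take $n=1$.
\end{proof}

\section{Generic reduction of bimodule problems}

The class of spaces $V_A(d)$ is not closed under the reductions we need, so we enlarge it. The setting and the reduction steps come from the proof of Drozd's tame and wild theorem \cite{Dr,CB}. We follow only the open stratum at each step, and a bound on the number of generic parameters takes the place of tameness.

\subsection{Bimodule problems}

A \emph{problem} is a triple $\cP=(\cC,M,\partial)$ of the following kind. The $k$-category $\cC$ consists of the formal direct sums of finitely many non-isomorphic objects $P_1,\dots,P_n$, which have local endomorphism rings and finite dimensional morphism spaces. Further, $M$ is a $\cC$-bimodule with finite dimensional values, and $\partial:\cC\to M$ is a $k$-linear derivation. Both $M$ and $\partial$ are defined entrywise on direct sums. In particular, $\partial$ vanishes on matrices whose entries are scalar multiples of identity maps.

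For $x\in M(P,P)$ and $x'\in M(P',P')$ consider the map
$$\partial_{x,x'}:\cC(P,P')\to M(P,P'),\qquad\varphi\mapsto\partial\varphi+\varphi x-x'\varphi .$$
Denote its kernel by $\Hom(x,x')$ and its cokernel by $E(x,x')$. We have
\begin{equation}\label{leibniz}
\partial_{x,x''}(\psi\varphi)=\partial_{x',x''}(\psi)\varphi+\psi\,\partial_{x,x'}(\varphi),
\end{equation}
so the elements $x$ are the objects of a category. Direct sums in it are given by block diagonal matrices. Idempotents split, and so the Krull--Schmidt theorem holds.

The isomorphism classes in $M(P,P)$ are the orbits of $\Aut P$, acting by $g\cdot x=(gx+\partial g)g^{-1}$. The normal space to the orbit of $x$ is $E(x,x)$. Put
$$\mu(P)=\min_x\dim E(x,x),\qquad e(P,P')=\min_{x,x'}\dim E(x,x').$$
Both minima are attained at general points, and $\mu(P)$ is the invariant $\mu$ of the $\Aut P$-space $M(P,P)$. The spaces $V_A(d)$ are obtained by taking for $\cC$ the projective $A$-modules, for $M$ the radical of $\cC$, and $\partial=0$.

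The following criterion is standard, compare \cite{K,CBS}.

\begin{lemma}\label{split}
Let $P=\bigoplus_aR_a$, where $e(R_a,R_b)=0$ whenever $a\neq b$. Then a general element of $M(P,P)$ is isomorphic to $\bigoplus_ax_a$ for a general tuple $(x_a)\in\prod_aM(R_a,R_a)$, and $\mu(P)=\sum_a\mu(R_a)$.
\end{lemma}

\begin{proof}
At a general tuple, the differential of the action map $\Aut P\times\prod_aM(R_a,R_a)\to M(P,P)$ has cokernel $\bigoplus_{a\neq b}E(x_a,x_b)=0$. So this map is dominant. The formula for $\mu$ follows from the additivity of $E$.
\end{proof}

\subsection{Existence of normal forms}

Call a problem \emph{subquadratic} if $\inf_{m\geq1}\mu(P^m)/m^2=0$ for every object $P$.

\begin{theorem}\label{reduction}
Let $\cP$ be a subquadratic problem. Then for every object $P$ we have $e(P,P)=0$, and the $\Aut P$-space $M(P,P)$ has a normal form.
\end{theorem}

\begin{proof}
We use induction on $\dim M(P,P)$, for all subquadratic problems at once. We may discard the objects $P_i$ which are not summands of $P$, and we may assume that $M\neq0$. Choose a composition series of bimodules
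$$M=M_0\supset M_1\supset\dots\supset M_N=0 .$$
Each factor is annihilated on both sides by the radical of $\cC$. It is one dimensional at one pair $(P_i,P_j)$ and zero at all other pairs. Let $\cP_h$ be the problem $(\cC,M/M_h,\partial)$, and write $E_h$, $e_h$ and $\mu_h$ for its invariants. As $E_h$ is a quotient of $E$, each $\cP_h$ is subquadratic. Let $(P_i,P_j)$ be the pair belonging to $M/M_1$.

\medskip
{\bf Case 1:} $i\neq j$ or $\partial(\rad\,\cC)\not\subseteq M_1$.

The map $\rad\,\cC\to M/M_1$ induced by $\partial$ is a homomorphism of bimodules. If it is non-zero, then it is surjective, and $E_1$ vanishes identically. If it is zero, then $\partial$ is zero modulo $M_1$ and $i\neq j$. In that case $\cP_1$ is the problem of one rectangular matrix under row and column operations. In both situations there is an $\bar x\in(M/M_1)(P,P)$ with $E_1(\bar x,\bar x)=0$.

Let $T_1,\dots,T_l$ be the indecomposable summands of $\bar x$, up to isomorphism. Let $\cC'$ be the category of their direct sums, with the morphisms of $\cP_1$. For $T\in\cC'$ let $P_T$ be the underlying object of $\cC$. Lift each $T_a$ to $M$, and let $x_T\in M(P_T,P_T)$ be the resulting block diagonal lift of $T$. Put
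$$M'(T,T')=M_1(P_T,P_{T'}),\qquad\partial'=\partial_{x_T,x_{T'}}\ \text{ on }\cC'(T,T').$$
By \eqref{leibniz} this defines a problem $\cP'=(\cC',M',\partial')$.

Every $T\in\cC'$ satisfies $E_1(T,T)=0$. So its orbit in $(M/M_1)(P_T,P_T)$ is open, and its stabiliser is $\Aut T$. The map $y\mapsto x_T+y$ is an $\Aut T$-equivariant isomorphism from $M'(T,T)$ to the fibre over $T$. It therefore identifies the orbits in $M'(T,T)$ with the orbits in a dense open subset of $M(P_T,P_T)$. The vanishing of $E_1(T,T)$ also gives
$$E(x_T+y,x_T+y')\cong E'(y,y').$$
Hence $\cP'$ is subquadratic. For $T\cong\bar x$ we have $\dim M'(T,T)<\dim M(P,P)$. Both assertions hold for $T$ by induction, and so they hold for $P$.

\medskip
{\bf Case 2:} $i=j$ and $\partial(\rad\,\cC)\subseteq M_1$.

Say $i=1$. Now $\cP_1$ is the problem of one square matrix under conjugation. Write $c(x)$ for the square matrix obtained from $x$ by reduction modulo $M_1$. Let $P=P_1^a\oplus P'$, where $a\geq1$ and $P_1$ is not a summand of $P'$. By induction, $e(P',P')=0$ and $M(P',P')$ has a normal form. We claim that
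\begin{equation}\label{claim}
e_h(P_1,P_1)=e_h(P_1,P')=e_h(P',P_1)=0\qquad(1\leq h\leq N).
\end{equation}

For $h=1$ this is clear, since two general scalars are different. Suppose that $h\geq2$ and that \eqref{claim} holds for $h-1$. Put $L=M_{h-1}/M_h$ and $R=P_1^p\oplus(P')^r$. We have $e_{h-1}(P',P')=0$ as well, so Lemma \ref{split} applies to $R$ in $\cP_{h-1}$. Thus a general element of $(M/M_h)(R,R)$ is isomorphic to $x+y$, where $y\in L(R,R)$ and $x$ is block diagonal, with $p$ blocks on $P_1$ and $r$ blocks on $P'$. We may assume that $E_{h-1}$ vanishes between distinct blocks, and that the diagonal matrix $c(x)$ has distinct entries.

Let $\bar x$ be the image of $x$ in $\cP_{h-1}$. The space $E_h(x+y,x+y)$ contains the cokernel of
\begin{equation}\label{tangent}
\End(\bar x)\to L(R,R),\qquad\varphi\mapsto\partial_{x,x}(\varphi)+(\varphi y-y\varphi).
\end{equation}
We bound the two terms separately.

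The first term respects the decomposition into blocks. For distinct blocks $u$ and $v$ of $x$, its cokernel in position $(u,v)$ is $E_h(u,v)$, because $E_{h-1}(u,v)=0$.

The second term depends only on the class of $\varphi$ in $\End(R)/\rad\,\End(R)$. The component of this class at $P_1$ commutes with $c(x)$ and is therefore diagonal. So the second term has rank at most $p+Cr^2$, where $C=\dim\End(P')/\rad\,\End(P')$.

It follows from \eqref{tangent} that
$$\mu_h(R)\geq p(p-1)\,e_h(P_1,P_1)+pr\big(e_h(P_1,P')+e_h(P',P_1)\big)-p-Cr^2 .$$
Take $p=(4C+3)m$ and $r=2m$, so that $p-1\geq r$. If one of the three numbers in \eqref{claim} were non-zero, then we would have
$$\mu_h(R)\geq pr-p-Cr^2\geq3m^2\qquad\text{for all }m\geq1 .$$
Since $R$ is the $m$th power of a fixed object and $\cP_h$ is subquadratic, this is impossible. This proves \eqref{claim}.

For $h=N$, the claim and the additivity of $E$ give $e(P,P)=0$. By Lemma \ref{split}, a general element of $M(P,P)$ is a direct sum of $a$ general elements of $M(P_1,P_1)$ and a general element of $M(P',P')$. It remains to parametrise these sums.

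First consider $W=M(P_1,P_1)$. Scalars act trivially on it, so the orbits are those of the unipotent group $1+\rad\,\End(P_1)$. We apply the classical construction of cross-sections for unipotent groups \cite{Pu}. Choose a basis adapted to the complete flag formed by the spaces $M_h(P_1,P_1)$, and pass through the quotients of $W$ by this flag in turn. Suppose that a coordinate subspace is a normal form for one quotient. The stabiliser of a general point of this subspace acts by translations on the line above it in the next quotient. This action is either transitive or trivial. In the first case we set the new coordinate equal to zero, and in the second case we leave it free.

The first coordinate is the invariant $c$, and so it is left free. We obtain vectors $w_1,\dots,w_l\in W$, with $c(w_1)=1$ and $c(w_b)=0$ for $b\geq2$, such that $(\xi_b)\mapsto\sum_b\xi_bw_b$ is a normal form for $W$.

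Now let $\chi$ be a monic polynomial of degree $a$, with companion matrix $C_\chi$, and let $g_2,\dots,g_l$ be polynomials of degree less than $a$. Put
$$s(\chi,g_2,\dots,g_l)=C_\chi\otimes w_1+\sum_{b\geq2}g_b(C_\chi)\otimes w_b\ \in M(P_1^a,P_1^a).$$
If $\chi$ has distinct roots, then diagonalising $C_\chi$ shows that this element is isomorphic to
$$\bigoplus_{\chi(\lambda)=0}\Big(\lambda w_1+\sum_{b\geq2}g_b(\lambda)w_b\Big).$$
By interpolation, every unordered $a$-tuple of points of $\bA^l$ with distinct first coordinates is obtained exactly once. Take the direct sum of $s$ with a normal form for $M(P',P')$. The orbits which meet its image are dense, by the decomposition found above. Distinct general parameters give distinct orbits, by the Krull--Schmidt theorem. So this is a normal form for $M(P,P)$.
\end{proof}

\section{Jets of representations as generic sections}

Let $\Gamma$ be a connected quiver with at least one arrow, in which every vertex is a sink or a source. Let $\ell\geq1$. At each source of $\Gamma$ attach a path of $\ell-1$ new arrows ending there, and at each sink attach a path of $\ell-1$ new arrows starting there. Call the resulting quiver $\Gamma^{(\ell)}$. The \emph{arm} of $i\in\Gamma_0$ consists of $i$ and the $\ell-1$ vertices attached to it. For a dimension vector $\gamma$ of $\Gamma$, let $\gamma^{(\ell)}$ be the vector with constant value $\gamma_i$ on the arm of $i$.

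Put $R=k[t]/(t^\ell)$ and $W_i=R^{\gamma_i}$. The space of $(\ell-1)$-jets of $\Rep(\Gamma^{op},\gamma)$ is
$$J_\ell(\gamma)=\bigoplus_{\alpha:i\to j}\Hom_R(W_j,W_i),$$
with the action of $\prod_i\Gl_{\gamma_i}(R)$.

\begin{proposition}\label{jets}
Let $A=k\Gamma^{(\ell)}$. Then $J_\ell(\gamma)$ is a generic section of $V_A(\gamma^{(\ell)})$. If $\gamma$ is a Schur root of $\Gamma$, then
$$\mu_A(\gamma^{(\ell)})=\ell\,(1-q_\Gamma(\gamma)).$$
\end{proposition}

\begin{proof}
Inside an arm there is exactly one path from each vertex to each later vertex. For each arrow $\alpha:i\to j$ of $\Gamma$, there is exactly one path through $\alpha$ from each vertex of the arm of $i$ to each vertex of the arm of $j$. There are no other non-trivial paths. Hence
$$\End_AP(\gamma^{(\ell)})\cong\Big(\prod_i\mathfrak p_i\Big)\ltimes\mathfrak m,\qquad\mathfrak m=\bigoplus_{\alpha:i\to j}\Hom_k(W_j,W_i),\qquad\mathfrak m^2=0,$$
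where $\mathfrak p_i$ is the algebra of linear maps preserving the flag $W_i\supset tW_i\supset\dots\supset t^\ell W_i=0$.

Multiplication by $t$ lies in $\rad\,\mathfrak p_i$. Its stabiliser is $\Gl_{\gamma_i}(R)$, which has dimension $\ell\gamma_i^2=\dim\mathfrak p_i-\dim\rad\,\mathfrak p_i$. So its orbit is open, and a general element of $V_A(\gamma^{(\ell)})$ is conjugate to $(t,y)$ for some $y\in\mathfrak m$.

The group elements which preserve the first component $t$ form the group $\prod_i\Gl_{\gamma_i}(R)\ltimes(1+\mathfrak m)$. Here $1+\varphi$ acts by $y\mapsto y+\varphi t-t\varphi$. Consider the map
$$\Sigma:\mathfrak m\to J_\ell(\gamma),\qquad y\mapsto\sum_{a+b=\ell-1}t^ay\,t^b .$$
It is equivariant for $\prod_i\Gl_{\gamma_i}(R)$, and it vanishes on the elements $\varphi t-t\varphi$.

Let $\varepsilon$ be the linear endomorphism of $W_j$ given, for $w\in k^{\gamma_j}$, by $\varepsilon(t^{\ell-1}w)=w$ and $\varepsilon(t^bw)=0$ for $b<\ell-1$. Then $\Sigma(\psi\varepsilon)=\psi$ for every $\psi\in J_\ell(\gamma)$, so $\Sigma$ is surjective. The endomorphism $\varphi\mapsto\varphi t-t\varphi$ of $\mathfrak m$ has kernel $J_\ell(\gamma)$. By comparing dimensions, its image is the kernel of $\Sigma$.

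Thus $(t,y)$ and $(t,y')$ are conjugate if and only if $\Sigma(y)$ and $\Sigma(y')$ lie in the same orbit. It follows that $\psi\mapsto(t,\psi\varepsilon)$ is a generic section.

Suppose that $\gamma$ is a Schur root. A general $\psi\in J_\ell(\gamma)$ reduces to a brick modulo $t$. The lowest non-zero coefficient of an $R$-linear endomorphism of $\psi$ is an endomorphism of this brick, hence a scalar. Subtracting these scalars one at a time shows that the endomorphism ring of $\psi$ is $R$. The orbit of $\psi$ therefore has codimension $\ell-\ell\,q_\Gamma(\gamma)$. Lemma \ref{invariant} completes the proof.
\end{proof}

\section{Main results}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $Q$ is Dynkin or Euclidean. Given $d$, choose $n$ as in Proposition \ref{vanishing}. By Lemma \ref{split} we have $\mu_A(mnd)=m\,\mu_A(nd)$ for all $m$. So the problem of radical endomorphisms of projective $A$-modules is subquadratic. Theorem \ref{reduction} shows that $e_A(d,d)=0$ and that $V_A(d)$ has a normal form. The first fact and Lemma \ref{split} give $\mu_A(md)=m\,\mu_A(d)$. The second fact is (1).

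Let $Q$ be Euclidean, and let $A'$ be the quotient of $kQ^{op}$ by all paths of length two. Then $V_{A'}(c)=\Rep(Q,c)$, with the same orbits. By what we have just proved and by (R1), the space $\Rep(Q,r\delta)$ has a normal form with $r$ parameters. By Lemma \ref{graph}, both $V_A(d)$ and $\Rep(Q,r\delta)$ are generically equivalent to $\bA^r$ with the trivial action. This proves (2).

If $Q$ is wild, choose $d$ with $q(d)<0$. Then \eqref{lower} gives $\mu_A(md)\geq1+m^2$, and so $\mu_A(md)$ is not linear in $m$.
\end{proof}

In the Dynkin case $\mu_A$ is identically zero by \cite{JS}, since $V_A(d)$ is an equivariant quotient of $V_{kQ}(d)$. In the Euclidean case $\mu_A(\delta)\geq1$ by \eqref{lower}. The number $r$ in Theorem \ref{main1} may exceed the number of parameters of $\Rep(Q,d)$, as the following example shows.

\begin{example}
Let $Q$ be of type $\tilde{\mathbb D}_4$, with one arrow $0\to1$ and arrows $1\to j$ for $j=2,3,4$. Let $A=kQ$ and $d=(2,1,1,1,1)$. The space $\Rep(Q^{op},d)$ has an open orbit, represented by the sum map $k^3\to k$ and an inclusion $k\to k^2$.

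Fix these components of $f\in V_A(d)$. The paths of length two contribute a map $k^3\to k^2$. Conjugation by $1+V_A(d)$ leaves only the induced map $\ker(k^3\to k)\to k^2/k$. The remaining group acts on this two dimensional space by scalars. Hence $\mu_A(d)=1$, and $V_A(d)$ is generically equivalent to $\Rep(Q,\delta)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) We have $Q=\Gamma^{(2)}$ and $d=\gamma^{(2)}$, where $\Gamma$ is the quiver $2\Rrightarrow3$ and $\gamma=(1,1)$. As $q_\Gamma(\gamma)=-1$, Proposition \ref{jets} gives $\mu_{kQ}(d)=4$. By Lemma \ref{invariant} it suffices to show that $\mu(\Rep(Q',c))\neq4$ for all $Q'$ and $c$. The form $q$ and the set of roots do not depend on the orientation.

We first show that no two positive imaginary roots $\beta,\beta'$ are orthogonal. By (R3) we may assume that $\beta$ is in the fundamental region. The support of $\beta'$ contains the vertices $2$ and $3$, since it is not of Dynkin type. So $(\beta,\beta')=0$ would force $(\beta,\alpha_2)=(\beta,\alpha_3)=0$. However,
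$$(\beta,\alpha_2)+(\beta,\alpha_3)=-(\beta_1+\beta_2+\beta_3+\beta_4)<0 .$$
By (R4), the canonical decomposition of $c$ has at most one imaginary summand. By (R1), it remains to show that there is no root $\beta$ with $q(\beta)=-3$.

We may take $\beta=(u,x,y,v)$ in the fundamental region. Then $x,y\geq1$ and
$$2u\leq x,\qquad2v\leq y,\qquad2x\leq u+3y,\qquad2y\leq v+3x .$$
These imply $x\leq2y$ and $y\leq2x$. By the symmetry of the graph we may assume that $x\leq y$. We have
$$-q(\beta)=x^2+(y-x)(2x-y)+u(x-u)+v(y-v),$$
and all four terms are non-negative. If $x\geq2$, then $-q(\beta)\geq4$. If $x=1$, then $u=0$ and $y\leq2$, and so $-q(\beta)\leq2$. Hence $q(\beta)\neq-3$.

(2) Since $\Gamma$ is wild, (R1) shows that it has a Schur root $\gamma$ with $q_\Gamma(\gamma)<0$. Choose $\ell>|\Gamma_0|$, and put $Q=\Gamma^{(\ell)}$ and $d=\gamma^{(\ell)}$. All multiples of $\gamma$ are Schur roots by (R2), so Proposition \ref{jets} gives
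$$\mu_{kQ}(md)=\ell-\ell\,q_\Gamma(\gamma)\,m^2 .$$

Let $Q'$ have the same underlying graph as $Q$. Suppose that the canonical decomposition of $c$ has $p$ summands on which $q$ is zero, and let $\beta_1,\dots,\beta_n$ be the summands on which $q$ is negative. By (R1) and (R2),
$$\mu(\Rep(Q',mc))=n+pm-m^2\sum_aq(\beta_a).$$
If the two spaces were generically equivalent for all $m$, then these two polynomials would agree, and so $n=\ell$. By (R4), the form $q$ would then be negative definite on a real subspace of dimension $\ell$.

On the other hand, deleting the vertices of $\Gamma$ from $Q$ leaves a union of quivers of type $\bA$. So $q$ is positive definite on a subspace of codimension $|\Gamma_0|<\ell$. This contradiction proves (2).
\end{proof}

\end{document}
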